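\documentclass[pra,aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\e}{\epsilon}
\begin{document}

\title{Kinetic Tonks-Dattner resonances in a trapped ultra-cold atomic gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the Vlasov-Poisson-Fokker-Planck equation, we determine the Tonks-Dattner resonances of a large, underdamped cloud of atoms in a magneto-optical trap. The self-consistent density profile is retained, and no fluid closure or boundary condition is assumed. We prove that the resonances are given by the complex roots of $zj_l(z)=2(1+1/\gamma)j_{l+1}(z)$, where the adiabatic index $\gamma$ is an explicit function of the friction. For weak friction, the thermal shift of the lowest resonance is about six times smaller than that predicted from the zeros of $j_l$. Damping rates, surface modes and error bounds are also obtained.
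\end{abstract}

\maketitle

\section{Introduction}

Atoms in a large magneto-optical trap repel each other through the light that they scatter, and the cloud then resembles a one component plasma \cite{walker}. Mendon\c{c}a, Kaiser, Ter\c{c}as and Loureiro \cite{mktl} used this analogy to predict a hybrid plasma-acoustic wave. In a spherical cloud of radius $a$, they found that this wave forms Tonks-Dattner resonances with frequencies
\begin{equation}
\omega^2=\omega_P^2\left[1+3z^2(\lambda_D/a)^2\right],\qquad j_l(z)=0 .
\label{old}
\end{equation}
Here $\omega_P$ is the effective plasma frequency, $j_l$ is a spherical Bessel function, $\lambda_D=\sqrt{k_BT/M}/\omega_P$, and we have inserted their adiabatic index $3$. This formula assumes a fluid closure, a uniform density, and a density perturbation that vanishes at the edge. The soft edge of the cloud, and the joint effect of friction and kinetic damping, were left open.

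Self-consistent profiles have since been calculated \cite{tercas} and measured \cite{rodrigues}. The modes of large clouds were obtained for a sharp edge \cite{tercas}, and by fluid simulations of radial motion \cite{raposo}. The closest earlier work is Dubin's viscoelastic theory of trapped plasmas \cite{dubin}, in which pressure and elastic moduli shift the cold fluid frequencies. The limiting energy that we find is of this viscoelastic type, but there the moduli are inputs of a fluid model. On the kinetic side, known results include the waves of a uniform medium \cite{lenard}, the incompressible limit of a trapped cloud \cite{barre}, and exponential relaxation to equilibrium \cite{addala}. To our knowledge, the resonances have not been derived from the kinetic equation of the trapped cloud.

Here we give such a derivation, with none of the three assumptions above. For perturbations varying as $e^{st}$ and a friction rate $0<\alpha<2\omega_P$, we prove that Eq.~(\ref{old}) must be replaced by
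\begin{gather}
-s(s+\alpha)=\omega_P^2\left[1+\gamma z^2\e^2+O(\e^{5/2})\right],\label{main}\\
zj_l(z)=2\left(1+1/\gamma\right)j_{l+1}(z),\label{roots}
\end{gather}
as $\e=\lambda_D/a\to0$, where
\begin{equation}
\gamma=\frac{3s_P+2\alpha}{s_P+2\alpha},\quad s_P=-\frac{\alpha}{2}+i\sqrt{\omega_P^2-\frac{\alpha^2}{4}} .
\label{gamma}
\end{equation}
The change is of the same order as the whole thermal term of Eq.~(\ref{old}), so it persists however thin the edge is.

In Sec.~II we set up the model and its moment equations. The energy of a hybrid wave in the non-uniform cloud is evaluated in Sec.~III, and the weakly damped motions are bounded in Sec.~IV. Section V derives and solves the limiting equation for the resonances, and Sec.~VI treats the surface modes. In Sec.~VII we show that these limits give the true eigenvalues, and state the complete result. Conclusions follow in Sec.~VIII.

\section{Basic equations and kinetic description}

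We keep the force model of Ref.~\cite{mktl}: an isotropic trap of frequency $\omega_d$, a linear friction, and a collective force which is a gradient with divergence $Q>0$ times the density. We also keep the velocity diffusion, taken constant and isotropic, which fixes the temperature $T$. The distribution $W$ then obeys
\begin{multline}
\partial_tW+\vec v\cdot\nabla W-(\omega_d^2\vec r+\nabla\Phi)\cdot\partial_{\vec v}W\\
=\alpha\,\partial_{\vec v}\cdot\Big(\vec vW+\frac{k_BT}{M}\partial_{\vec v}W\Big),
\end{multline}
with $-\nabla^2\Phi=(Q/M)\int Wd\vec v$. We define $n_0$ and $\omega_P$ by $\omega_P^2=Qn_0/M=3\omega_d^2$.

The equilibrium is a Maxwellian with a spherical density profile \cite{oneil}. We call $a$ the radius where the density equals $n_0/2$, and use units $a=n_0=\omega_P=1$. The profile satisfies
\begin{equation}
n=e^{-U/\e^2},\quad \nabla^2U=1-n,\quad n(1)=1/2 .
\end{equation}
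From now on $0<\alpha<2$ is fixed and $\e$ is small. The positive constants $C$, $c$, and those implied by $O(\cdot)$, are independent of $\e$.

At the minimum of $U$ we have $\nabla^2U\ge0$, so $n\le1$ everywhere. Hence $U'=r^{-2}\int_0^r(1-n)t^2dt\ge0$ and $n$ decreases. It follows that
\begin{equation}
0\le \frac{U'}{r}\le\frac{1-n}{3},\quad U''=1-n-\frac{2U'}{r}\ge0 .
\label{convex}
\end{equation}
For $r\le1$, the function $y=U/\e^2$ obeys $\e^2\nabla^2y=1-e^{-y}\ge y/2$. The maximum principle gives $y\le\ln2\,\sinh(kr)/(r\sinh k)$ with $k=1/(\sqrt2\e)$, and equality holds at $r=1$. Therefore $y'(1)\ge c/\e$, and by convexity $y'\ge c/\e$ for $r\ge1$. Inserting these bounds in the integral for $U'$, we find
\begin{equation}
\begin{aligned}
&1-n+U'/\e\le Ce^{-c(1-r)/\e}&&(r\le1),\\
&n\le C\e|n'|,\quad U'\le C\e+r-1&&(r\ge1),\\
&|n'|\le C\e^{-1}e^{-c|r-1|/\e}&&(r\ge0).
\end{aligned}
\label{profile}
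\end{equation}
In particular, for each fixed $k\ge0$,
\begin{equation}
\int|n'|r^kdr=1+O(\e),\quad\int nU'^2r^kdr=O(\e^3).
\label{moments}
\end{equation}

We now put $\vec v=\e\vec p$ and $W=W_0(1+g)$, with $W_0\propto ne^{-p^2/2}$. The linearized equation is $\partial_tg=Lg$, where
\begin{equation}
\begin{gathered}
Lg=-X(g+\phi_g/\e^2)-\alpha Ng,\\
X=\e\vec p\cdot\nabla-\e^{-1}\nabla U\cdot\partial_{\vec p},\quad
N=-\partial_{\vec p}^2+\vec p\cdot\partial_{\vec p}.
\end{gathered}
\end{equation}
Here $-\nabla^2\phi_g=ng_0$, and $g_0$ is the velocity average of $g$. The operator $N$ multiplies a Hermite polynomial in $\vec p$ by its degree.

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and norm with weight $n$ times the unit Maxwellian, antilinear in the first argument. We also use the energy product \cite{addala}
\begin{equation}
\langle h,g\rangle=\e^2(h,g)+\int\nabla\bar\phi_h\cdot\nabla\phi_g\,d\vec r ,
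\end{equation}
with norm $\|\cdot\|_E$. Since $X$ is antisymmetric for $(\cdot,\cdot)$, the first term of $L$ is antisymmetric for $\langle\cdot,\cdot\rangle$.

For a smooth potential with bounded derivatives of order two and higher, and with $|\nabla U|\to\infty$, the closure of $X+\alpha N$ on smooth compactly supported functions has compact resolvent \cite{nier}. The term in $\phi_g$ is bounded, so the same is true of $L$. Its spectrum is thus discrete, and by approximation we may take $g$ smooth and compactly supported in our estimates.

To count eigenvalues we need the forced problem $(s-L)g=F$. We write
\begin{equation}
g=g_0+\vec p\cdot\vec u/\e+G,\quad F=F_0+\vec p\cdot\vec f/\e+F_2,
\end{equation}
where $G$ and $F_2$ contain all Hermite degrees from two upwards. Then $\|g\|_E^2=\|g_0\|_E^2+\|\vec u\|^2+\e^2\|G\|^2$. For vector fields we define
\begin{equation}
\begin{gathered}
D\vec\eta=-n^{-1}\nabla\cdot(n\vec\eta),\quad
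\Sigma\vec\eta=(p_ip_j-\delta_{ij})\partial_i\eta_j,\\
A(\vec\eta,\vec u)=\langle D\vec\eta,D\vec u\rangle,\quad
\|\vec\eta\|_1^2=\|\vec\eta\|^2+\|\nabla\vec\eta\|^2 .
\end{gathered}
\end{equation}
The product $(\Sigma\vec\eta,\Sigma\vec u)$ is twice that of the symmetrized gradients. Using $X(\vec p\cdot\vec\eta)=\e(\Sigma\vec\eta-D\vec\eta)$ and setting $w=-s(s+\alpha)$, the first three moments give, for any test field $\vec\eta$,
\begin{gather}
sg_0=D\vec u+F_0,\label{cont}\\
A(\vec\eta,\vec u)-w(\vec\eta,\vec u)-s\e^2(\Sigma\vec\eta,G)=J(\vec\eta),\label{mom}\\
(\Sigma\vec\eta,(s+2\alpha)G+\Sigma\vec u-F_2)=(X\Sigma\vec\eta,G).\label{stress}
\end{gather}
The source is $J(\vec\eta)=s(\vec\eta,\vec f)-\langle D\vec\eta,F_0\rangle$. These equations are exact.

The whole of $G$ can be controlled by velocity reversal, a symmetry exploited for the Kramers equation in Ref.~\cite{hhs}. If $P$ changes $\vec p$ into $-\vec p$, then $PL$ is symmetric. With $G_e$ and $G_o$ the even and odd parts of $G$, we get
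\begin{gather}
\re\langle g,F\rangle=\re s\,\|g\|_E^2+\alpha\|\vec u\|^2+\alpha\e^2(G,NG),\\
\frac{\im\langle Pg,F\rangle}{\im s}=\|g_0\|_E^2-\|\vec u\|^2+\e^2\big(\|G_e\|^2-\|G_o\|^2\big).
\label{equi}
\end{gather}
We add $\alpha/2$ times the second identity to the first, and use $(G,NG)-\|G_o\|^2\ge2\|G\|^2$. This yields
\begin{multline}
(\re s+\alpha/2)\|g\|_E^2+2\alpha\e^2\|G\|^2\\
\le\Big(1+\frac{\alpha}{2|\im s|}\Big)\|g\|_E\|F\|_E .
\label{energy}
\end{multline}
In particular, an oscillating mode has $\re s\le-\alpha/2$.

\section{Hybrid waves in the non-uniform cloud}

The operator $L$ commutes with joint rotations of $\vec r$ and $\vec p$. We fix the total angular momentum $l$ and take $m=0$, since the other values of $m$ give the same eigenvalues. Constants may depend on $l$. A scalar field is then a radial factor times a real spherical harmonic $Y$ of unit norm. We use the same letter for the field and its radial factor.

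The velocity splits into three orthogonal parts,
\begin{equation}
\vec u=q\vec\xi+\nabla\psi+\vec u_T,\quad\vec\xi=\nabla(r^lY),\quad D\vec u_T=0 .
\end{equation}
The first describes a surface wave, and is absent for $l=0$. The second describes the hybrid waves. It is orthogonal to $\vec\xi$ when $\psi$ belongs to the space $Z$ defined by
\begin{equation}
\int_0^\infty|n'|\,\psi\,r^{l+1}dr=0,\qquad\|\nabla\psi\|_1<\infty .
\label{Z}
\end{equation}
For $l=0$ this only fixes an additive constant.

We first need some bounds on the edge layer. An integration by parts gives $\int_1^\infty|n'||f|^2dr=\frac12|f(1)|^2+2\re\int_1^\infty n\bar ff'dr$. Since $n\le C\e|n'|$ there, the Cauchy-Schwarz inequality leads to
\begin{equation}
\int_1^\infty|n'||f|^2dr\le|f(1)|^2+C\e\int_1^\infty n|f'|^2dr .
\label{hardy}
\end{equation}
Inside the unit ball $1/2\le n\le1$, and the usual trace and Hardy inequalities apply. They give $|\psi'(1)|^2\le C\|\nabla\psi\|\|\nabla\psi\|_1$. For $\|\nabla\psi\|_1\le1$ and $1/2\le r\le1$, they also give $|\psi'(r)-\psi'(1)|^2\le C(1-r)$ and $|\psi(r)-\psi(1)|\le C(1-r)$. By Eq.~(\ref{profile}), the region $r<1/2$ contributes exponentially little to the integrals below. For $\|\vec\eta\|_1\le1$ and $\|\nabla\psi\|_1\le1$ we thus have
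\begin{gather}
\int|n'||\vec\eta|^2d\vec r\le C,\quad\int_{r>1}n|\vec\eta|^2d\vec r\le C\e,\label{e1}\\
\int|n'|\,|r^k\psi'-\psi'(1)|^2dr\le C\e\quad(k=0,1),\label{e2}\\
\int\big[\e|n'|+n(1-n)\big]|\psi-\psi(1)|^2dr\le C\e^3 .\label{e3}
\end{gather}
The parts with $r>1$ follow in turn from Eq.~(\ref{hardy}), with $f=r\vec\eta$ on each ray, $f=r^k\psi'-\psi'(1)$, and $f=\psi-\psi(1)$. In the last case we also use Eq.~(\ref{e1}). For $\psi\in Z$, Eqs.~(\ref{Z}) and (\ref{e3}) imply
\begin{equation}
|\psi(1)|\le C\e\|\nabla\psi\|_1 ,
\label{trace}
\end{equation}
so Eq.~(\ref{e3}) also holds with $\psi(1)$ omitted.

We can now evaluate the potential energy. Its thermal part follows from the Bochner identity,
\begin{equation}
\e^2\|D\nabla\psi\|^2=\e^2\|\nabla\nabla\psi\|^2+(\nabla\psi,\nabla\nabla U\cdot\nabla\psi).
\end{equation}
As $U$ is convex, this also shows that the gradient part of $\vec u$ has a finite norm $\|\cdot\|_1$. The field $\nabla\phi$ created by $D\nabla\psi$ is the unweighted projection of $n\nabla\psi$ onto gradients. Hence
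\begin{equation}
\begin{gathered}
\int|\nabla\phi|^2d\vec r=\int n^2|\nabla\psi|^2d\vec r-R,\\
R=\min_h\int|\psi\nabla n+\nabla h|^2d\vec r .
\end{gathered}
\end{equation}
Adding the two parts, and using Eq.~(\ref{convex}) and $nU'=\e^2|n'|$, we obtain
\begin{multline}
A(\nabla\psi,\nabla\psi)-\|\nabla\psi\|^2\\
=\e^2\|\nabla\nabla\psi\|^2-2\e^2\int|n'|\,r|\psi'|^2dr\\
+l(l+1)\int n\Big[\frac{U'}{r}-(1-n)\Big]|\psi|^2dr-R .
\label{exact}
\end{multline}

Let $\psi\in Z$ with $\|\nabla\psi\|_1\le1$. The last integral is $O(\e^3)$, by Eqs.~(\ref{convex}) and (\ref{e3}). To bound $R$ we choose
\begin{equation}
h=\frac{1}{r^{l+1}}\int_0^r|n'|\psi\,t^{l+1}dt=\frac{-1}{r^{l+1}}\int_r^\infty|n'|\psi\,t^{l+1}dt .
\end{equation}
Then $n'\psi+h'=-(l+1)h/r$, so that $R\le(l+1)(2l+1)\int|h|^2dr$. We apply the Cauchy-Schwarz inequality and Eq.~(\ref{e3}) to the first expression for $r\le1$, and to the second for $r\ge1$. This gives $|h|^2\le C\e^2e^{-c|r-1|/\e}$, and $R=O(\e^3)$.

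The first integral in Eq.~(\ref{exact}) is evaluated with Eq.~(\ref{e2}). By polarization we conclude that, for $\chi,\psi\in Z$,
\begin{multline}
A(\nabla\chi,\nabla\psi)-(\nabla\chi,\nabla\psi)\\
=\e^2\big[(\nabla\nabla\chi,\nabla\nabla\psi)-2\bar\chi'(1)\psi'(1)\big]\\
+O(\e^{5/2})\|\nabla\chi\|_1\|\nabla\psi\|_1 .
\label{key}
\end{multline}
The edge therefore leaves a finite negative term, which comes from its curvature. The trace inequality turns this into the lower bound
\begin{equation}
A(\nabla\psi,\nabla\psi)-\|\nabla\psi\|^2\ge\e^2\big[\tfrac12\|\nabla\psi\|_1^2-C\|\nabla\psi\|^2\big].
\label{lower}
\end{equation}

The surface field can be treated exactly. We have $\e^2D\vec\xi=lr^{l-1}U'Y$, and the potential of $D\vec\xi$ is $lr^{-l-1}Y\int_0^rnt^{2l}dt$. Substituting $n=1-t^{-2}(t^2U')'$ and integrating by parts, we find that their sum is $w_lr^lY+\rho$. Thus
\begin{equation}
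\begin{gathered}
A(\vec\eta,\vec\xi)=w_l(\vec\eta,\vec\xi)+(\vec\eta,\nabla\rho),\quad w_l=\frac{l}{2l+1},\\
\rho=2l(l-1)\,r^{-l-1}\,Y\int_0^rU't^{2l-1}dt .
\end{gathered}
\label{surf}
\end{equation}
Since $U'$ increases, $|\nabla\rho|\le Cr^{l-2}U'$. Equations (\ref{moments}) and (\ref{e1}) then give
\begin{equation}
\|\nabla\rho\|\le C\e^{3/2},\quad|(\vec\eta,\nabla\rho)|\le C\e^2\|\vec\eta\|_1 .
\label{rho1}
\end{equation}
Two integrations by parts also give
\begin{equation}
(\vec\xi,\nabla\rho)=2l^2(l-1)\e^2\int|n'|r^{2l-1}dr .
\label{rho2}
\end{equation}

\section{Weakly damped oscillations}

Let $\Omega_P=\im s_P$, and fix any $K,\delta>0$. Throughout Secs.~IV to VI we assume that
\begin{equation}
\begin{gathered}
|\re s+\alpha/2|\le K\e^2,\quad\delta\le\im s\le\Omega_P+K\e^2,\\
\|g\|_E\le K,\quad\|F\|_E\le K\e^2 .
\end{gathered}
\label{window}
\end{equation}
Then $w=|s|^2+O(\e^2)$ and $|s|^2\le1+O(\e^2)$. We show that
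\begin{equation}
\begin{gathered}
\|G\|+\|\nabla\psi\|_1\le C,\qquad\|\vec u_T\|\le C\e,\\
|w-1|\,\|\nabla\psi\|^2\le C\e^2,\quad|w-w_l|\,|q|\le C\e^2 .
\end{gathered}
\label{bounds}
\end{equation}

The bound on $G$ is immediate from Eq.~(\ref{energy}). By Eqs.~(\ref{cont}) and (\ref{surf}), the quantities $q$, $A(\vec u,\vec u)$, $A(\vec\xi,\vec\xi)$ and $A(\nabla\psi,\nabla\psi)$ are bounded. Hence $J(\vec\xi)$ and $J(\nabla\psi)$ are $O(\e^2)$.

Taking $\vec\eta=\nabla\psi$ in Eq.~(\ref{mom}) and using Eq.~(\ref{rho1}), we get
\begin{equation}
A(\nabla\psi,\nabla\psi)-w\|\nabla\psi\|^2=O(\e^2)\,(1+\|\nabla\psi\|_1).
\end{equation}
By Eq.~(\ref{lower}), the real part of this equation implies
\begin{equation}
\tfrac12\e^2\|\nabla\psi\|_1^2+(1-|s|^2)\|\nabla\psi\|^2\le C\e^2(1+\|\nabla\psi\|_1),
\end{equation}
which proves both bounds on $\psi$. The choice $\vec\eta=\vec\xi$ gives
\begin{multline}
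(w_l-w)q\|\vec\xi\|^2+(\nabla\rho,q\vec\xi+\nabla\psi)\\
-s\e^2(\Sigma\vec\xi,G)=J(\vec\xi),
\label{qeq}
\end{multline}
and hence the bound on $q$.

Finally, the choice $\vec\eta=\vec u-\vec u_T$ gives $A(\vec u,\vec u)=|s|^2\|\vec u-\vec u_T\|^2+O(\e^2)$. On the other hand, Eqs.~(\ref{cont}) and (\ref{equi}) give $A(\vec u,\vec u)=|s|^2\|\vec u\|^2+O(\e^2)$. Subtracting, we obtain the bound on $\vec u_T$, which completes the proof of Eq.~(\ref{bounds}).

Equation (\ref{equi}) also shows that $\|g\|_E^2=2\|\vec u\|^2+O(\e^2)$. For a normalized mode, either $\|\nabla\psi\|$ or $|q|$ must therefore stay away from zero. By Eq.~(\ref{bounds}), its eigenvalue lies within $O(\e^2)$ of $s_P$ or of
\begin{equation}
s_l=-\alpha/2+i\Omega_l,\quad\Omega_l=\sqrt{w_l-\alpha^2/4}.
\label{sl}
\end{equation}
The second case is possible only if $\alpha^2<4w_l$.

We can also determine the stress. Let $\vec\eta$ and its first two derivatives be bounded by a fixed polynomial in $r$. Equation (\ref{moments}) gives $\|X\Sigma\vec\eta\|=O(\e^{1/2})$. After an integration by parts it also gives, for any field $\vec b$,
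\begin{equation}
|(\Sigma\vec\eta,\Sigma\vec b)|\le C\e^{-1/2}\|\vec b\| .
\label{parts}
\end{equation}
We apply this to $\vec u_T$, and note that $\|F_2\|=O(\e)$. Equation (\ref{stress}) becomes
\begin{equation}
(\Sigma\vec\eta,G)=-\frac{2(\nabla\vec\eta,\,q\nabla\vec\xi+\nabla\nabla\psi)}{s+2\alpha}+O(\e^{1/2}).
\label{closure}
\end{equation}
This is a closure of the moment equations with a controlled error, valid across the edge.

\section{Modified Tonks-Dattner resonances}

Let $s=s_P+\e^2\sigma$ with $\sigma$ bounded. Then $1-w=2i\Omega_P\e^2\sigma+O(\e^4)$ and $q=O(\e^2)$. Let $V$ be the space of fields $\chi(r)Y$ on the unit ball that have square integrable second derivatives and satisfy $\chi(1)=0$. On $V$ we define
\begin{equation}
\begin{gathered}
{}[\chi,\psi]=\int_{r<1}\nabla\bar\chi\cdot\nabla\psi\,d\vec r,\\
B(\chi,\psi)=\gamma\int_{r<1}\nabla\nabla\bar\chi:\nabla\nabla\psi\,d\vec r-2\bar\chi'(1)\psi'(1).
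\end{gathered}
\end{equation}
From Eq.~(\ref{gamma}),
\begin{equation}
\gamma=1+\frac{2s_P}{s_P+2\alpha}=\frac{3+4i\alpha\Omega_P}{1+2\alpha^2}.
\end{equation}
Since $\re\gamma>0$, the relation $B(\chi,\psi)=[\chi,H\psi]$ defines a sectorial operator $H$ with compact resolvent.

Any $\chi\in V$ can be extended to a compactly supported field with square integrable second derivatives. Subtracting a multiple of $r^lY$, we obtain an element $\chi^\e$ of $Z$. This multiple is $O(\e)$, by Eq.~(\ref{e3}).

We take $\chi$ and its extension smooth, put $\vec\eta=\nabla\chi^\e$ in Eq.~(\ref{mom}), and insert Eqs.~(\ref{key}), (\ref{rho1}) and (\ref{closure}). Replacing $n$ by a sharp step in the remaining integrals costs $O(\e^{1/2})$, by Eq.~(\ref{profile}). So does replacing $\psi$ by $\hat\psi=\psi-\psi(1)r^lY\in V$, by Eq.~(\ref{trace}). The result is
\begin{equation}
B(\chi,\hat\psi)+2i\Omega_P\sigma[\chi,\hat\psi]=\e^{-2}J(\nabla\chi^\e)+O(\e^{1/2}).
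\label{limit}
\end{equation}
The resonances are thus governed by the eigenvalues $\mu$ of $H$, through $\sigma=i\mu/2\Omega_P$.

To find these, we note that integration by parts on $V$ gives
\begin{equation}
B(\chi,\psi)=\gamma\int_{r<1}\nabla^2\bar\chi\,\nabla^2\psi\,d\vec r-2(\gamma+1)\bar\chi'(1)\psi'(1).
\end{equation}
The equation $H\psi=\mu\psi$ is therefore a plate buckling problem,
\begin{equation}
\begin{gathered}
\gamma\nabla^4\psi+\mu\nabla^2\psi=0\quad(r<1),\\
\psi=0,\quad\nabla^2\psi=\beta\psi'\quad(r=1),
\end{gathered}
\label{plate}
\end{equation}
with $\beta=2+2/\gamma$. We have $\mu\ne0$, because $\im B(\psi,\psi)>0$. Writing $\mu=\gamma z^2$, the regular solution that vanishes at $r=1$ is
\begin{equation}
\psi_z=\left[j_l(zr)-j_l(z)r^l\right]Y .
\label{mode}
\end{equation}
At the boundary, $\nabla^2\psi_z=-z^2j_l(z)Y$ and $\psi_z'=-zj_{l+1}(z)Y$. The second condition in Eq.~(\ref{plate}) becomes $zj_l(z)=\beta j_{l+1}(z)$, which is Eq.~(\ref{roots}). After division by $z^{l+1}$, this defines an entire function of $z^2$ of order $1/2$, so there are infinitely many roots.

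We next show that all these eigenvalues are algebraically simple. Each eigenspace is one-dimensional, and $B(\bar\chi,\psi)$ is a symmetric bilinear form. A generalized eigenvector can then exist only if $[\bar\psi_z,\psi_z]=0$. Lommel's integral \cite{watson} gives
\begin{equation}
[\bar\psi_z,\psi_z]=\tfrac12j_{l+1}^2(z)\left[z^2-\beta(2l+3-\beta)\right],
\label{lommel}
\end{equation}
where $j_{l+1}(z)\ne0$ because $j_l$ and $j_{l+1}$ have no common nonzero root. In terms of the positive zeros $x_k$ of $j_{l+1}$, we have \cite{watson}
\begin{equation}
\Lambda\equiv\frac{zj_l(z)}{j_{l+1}(z)}=2l+3-\sum_k\frac{2z^2}{x_k^2-z^2},
\label{ML}
\end{equation}
and the recurrence relations give $z\,d\Lambda/dz=\Lambda(2l+3-\Lambda)-z^2$. If expression (\ref{lommel}) vanished at a root of $\Lambda=\beta$, we would therefore have
\begin{equation}
z^2=\beta(2l+3-\beta),\quad\sum_k\frac{x_k^2}{(x_k^2-z^2)^2}=0 .
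\label{double}
\end{equation}

Now $\im\beta=-8\alpha\Omega_P/(9-2\alpha^2)$ is negative, so Eq.~(\ref{ML}) forces $\im z^2>0$. Moreover $|\im\beta|\le8/3$, an inequality equivalent to $(18-5\alpha^2)^2\ge0$. The first of Eqs.~(\ref{double}) then gives $\re z^2\le(l+3/2)^2+64/9$. The Rayleigh quotient of $xj_{l+1}(x)$ on $(0,x_1)$ gives $x_1^2\ge(l+1)(l+2)+\pi^2$, which is larger. Every $x_k^2-z^2$ thus lies in the open fourth quadrant, and every term of the sum has a positive imaginary part. This contradiction proves that $[\bar\psi_z,\psi_z]\ne0$.

\section{Surface oscillations}

Suppose that $\alpha^2<4w_l$, and let $s=s_l+\e^2\sigma$ with $\sigma$ bounded. Now Eq.~(\ref{bounds}) gives $\|\nabla\psi\|=O(\e)$. The contributions of $\psi$ to Eq.~(\ref{qeq}) are $O(\e^{5/2})$, by Eqs.~(\ref{rho1}), (\ref{parts}) and (\ref{closure}). Direct integration gives, with errors $O(\e)$,
\begin{equation}
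\|\vec\xi\|^2=l,\qquad\|\nabla\vec\xi\|^2=l(l-1)(2l+1).
\end{equation}
With Eq.~(\ref{rho2}), we can then reduce Eq.~(\ref{qeq}) to
\begin{gather}
l\,(\mu_l+2i\Omega_l\sigma)\,q=\e^{-2}J(\vec\xi)+O(\e^{1/2}),\label{slimit}\\
\mu_l=2(l-1)\left[l+\frac{(2l+1)s_l}{s_l+2\alpha}\right].\label{mul}
\end{gather}

\section{Kinetic spectrum}

We must still show that each limiting eigenvalue corresponds to exactly one eigenvalue of $L$. We use the standard method of spectral projectors \cite{kato}. Near $s_*=s_P$ we define
\begin{equation}
E_\e\chi=\frac{D\nabla\chi^\e}{s_P}+\frac{\vec p\cdot\nabla\chi^\e}{\e},\qquad{\cal K}=\frac{iH}{2\Omega_P},
\end{equation}
where $\chi\in V$ is extended by a fixed bounded linear rule. Near $s_*=s_l$ we replace $V$ by the complex numbers, and set $E_\e q=q(D\vec\xi/s_l+\vec p\cdot\vec\xi/\e)$ and ${\cal K}=i\mu_l/2\Omega_l$.

Consider a sequence $\e\to0$, with $s=s_*+\e^2\sigma_\e$, $\sigma_\e\to\sigma$, and with $g$ and $F$ bounded as in Eq.~(\ref{window}). Three properties hold.

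(a) The product $\langle E_\e\chi,E_\e h\rangle$ tends to a scalar product on $V$. Near $s_P$ the limit is $2[\chi,h]$, by Eq.~(\ref{key}) and $|s_P|=1$.

(b) Along a subsequence, $\|g-E_\e\psi_0\|_E\to0$ for some $\psi_0\in V$. Indeed, near $s_P$, Eqs.~(\ref{cont}) and (\ref{bounds}) show that $g$ differs from $D\nabla\psi/s_P+\vec p\cdot\nabla\psi/\e$ by $O(\e)$. By Rellich's theorem, a subsequence of $\hat\psi$ converges to some $\psi_0$, weakly in $V$ and strongly for $[\cdot,\cdot]$. The exterior contribution vanishes by Eq.~(\ref{e1}), and the potential energy of the difference vanishes by Eq.~(\ref{key}).

(c) If also $\|F/\e^2-E_\e h\|_E\to0$, then $(\sigma-{\cal K})\psi_0=h$. Indeed, the right-hand side of Eq.~(\ref{limit}) tends to $(s_P-1/s_P)[\chi,h]=2i\Omega_P[\chi,h]$, and smooth $\chi$ are dense in $V$.

Near $s_l$ the same properties follow from Eq.~(\ref{slimit}). There we use $|s_l|^2=w_l$ and $\|g-E_\e q\|_E=O(\e)$.

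Now let $\sigma$ range over a compact set that avoids the spectrum of ${\cal K}$. For small $\e$, the operator ${\cal R}_\e(\sigma)=\e^2(s_*+\e^2\sigma-L)^{-1}$ exists there and is uniformly bounded. Otherwise, since the spectrum of $L$ is discrete, there would be unit vectors $g$ with $\|F\|_E=o(\e^2)$. Properties (a) to (c) would then produce an eigenvector of ${\cal K}$ with its eigenvalue in the set.

With this bound, (b) and (c) give
\begin{equation}
\|{\cal R}_\e(\sigma)E_\e h-E_\e(\sigma-{\cal K})^{-1}h\|_E\to0 .
\end{equation}
We integrate along a small circle around an eigenvalue of ${\cal K}$. The spectral projectors $\Pi_\e$ of $L$ and $\Pi$ of ${\cal K}$ then satisfy $\|\Pi_\e E_\e h-E_\e\Pi h\|_E\to0$. Since $\Pi$ has rank one, $\Pi_\e\neq0$.

Conversely, the same contour integral shows that a unit vector $g=\Pi_\e g$ obeys $\|(s_*-L)g\|_E\le C\e^2$. By (b) it has a subsequential limit $\psi_0$, and $\psi_0=\Pi\psi_0$. Two orthonormal such vectors would have orthogonal nonzero limits in the range of $\Pi$, which is impossible. The circle therefore contains exactly one eigenvalue, and it is simple.

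To bound the error, we apply Eq.~(\ref{limit}) to the normalized eigenfunction, with $\chi=\bar\psi_z$. By the symmetry of $B$,
\begin{equation}
(\gamma z^2+2i\Omega_P\sigma)\,[\bar\psi_z,\hat\psi]=O(\e^{1/2}).
\end{equation}
The last factor stays away from zero, because $\hat\psi$ approaches a nonzero multiple of $\psi_z$ and $[\bar\psi_z,\psi_z]\ne0$. Equation (\ref{slimit}) gives the same bound for the surface mode. Together with the localization found in Sec.~IV, this proves our main result.

\medskip
\noindent\textbf{Result.} \emph{Fix $0<\alpha<2$ and $(l,m)$, and let $\e\to0$.}

\emph{(i) For each pair $\pm z$ of nonzero roots of Eq.~(\ref{roots}), $L$ has a simple eigenvalue}
\begin{equation}
s=s_P+\frac{i\gamma z^2}{2\Omega_P}\,\e^2+O(\e^{5/2}).
\end{equation}
\emph{Its velocity field tends in mean square, up to normalization, to the gradient of Eq.~(\ref{mode}).}

\emph{(ii) If $\alpha^2<4l/(2l+1)$, $L$ also has a simple eigenvalue}
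\begin{equation}
s=s_l+\frac{i\mu_l}{2\Omega_l}\,\e^2+O(\e^{5/2}),
\end{equation}
\emph{with $s_l$ and $\mu_l$ given by Eqs.~(\ref{sl}) and (\ref{mul}).}

\emph{(iii) For any $K,\delta>0$ and small enough $\e$, there is no other eigenvalue with $\re s\ge-\alpha/2-K\e^2$ and $\delta\le\im s\le\Omega_P+K\e^2$.}
\medskip

Part (i) is equivalent to Eq.~(\ref{main}). For weak friction its coefficients tend to $\gamma=3$ and $\beta=8/3$. The bulk dispersion of Ref.~\cite{mktl} is then recovered, but the quantization condition is $3zj_l(z)=8j_{l+1}(z)$.

For $l=0$ this condition reads $z\cot z=1-3z^2/8$, and the Taylor series of the cotangent gives a lowest root $z^2\approx1.59$. The breathing resonance has $\omega^2\approx\omega_P^2(1+4.8\,\e^2)$, whereas Eq.~(\ref{old}) gives the coefficient $3\pi^2\approx29.6$. As a check, the uniform dilation $\vec u=\vec r$ in the Rayleigh quotient of $B$ gives the upper bound $5$. Near a large zero $z_D$ of $j_l$, the root is $z^2\approx z_D^2-2\beta$. Equation (\ref{old}) is therefore accurate in relative terms only for high overtones.

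The imaginary part of $B(\psi_z,\psi_z)=\gamma z^2[\psi_z,\psi_z]$ gives the damping rate,
\begin{equation}
-\re s=\frac{\alpha}{2}+\frac{2\alpha\e^2}{1+2\alpha^2}\,
\frac{\int_{r<1}|\nabla\nabla\psi_z|^2d\vec r}{\int_{r<1}|\nabla\psi_z|^2d\vec r}+O(\e^{5/2}).
\end{equation}
Friction and thermal motion thus combine into a damping that differs from one resonance to another. It is a power of $\e$, unlike the exponentially small Landau damping of a long wave in a uniform collisionless medium.

For the surface modes, $\mu_1=0$, as required by the exact motion of the center of mass. For weak friction $\mu_l\to2(l-1)(3l+1)$. Temperature therefore raises the frequencies with $l\ge2$, in contrast with the decrease reported for a sharp-edged fluid in Ref.~\cite{tercas}.

\section{Conclusions}

We have obtained the Tonks-Dattner resonances of a large cold atom cloud from its kinetic equation, keeping the self-consistent edge, the friction and the diffusion. The density perturbation does not vanish at the boundary. It satisfies instead the condition (\ref{plate}), in which the curvature of the cloud enters at the same order as the dispersion of the hybrid wave. We have also found the damping of each resonance and the thermal shifts of the surface modes, and shown that no other weakly damped mode exists in the same frequency range.

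The proof holds for fixed friction, multipole order and root, as $\lambda_D/a\to0$. In this limit neighboring resonances overlap in frequency and are distinguished by their spatial profiles. The weak friction values quoted above are limits of the coefficients. The regime $\alpha\lesssim\omega_P(\lambda_D/a)^2$, where the lines are resolved, is not covered, and we do not claim that the error exponent $5/2$ is optimal. Overdamped and anisotropic traps, and collective forces that are not gradients, also require a separate treatment.

\end{document}
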